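\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dof}{\mathrm{dof}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\Mot}{\mathrm{Mot}}
\DeclareMathOperator{\tr}{tr}

\title{Rigidity and Global Rigidity are Testable\\ with Constantly Many Queries in Every Dimension}
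\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is rigid in $\bR^d$ if its edge lengths determine a generic placement of its vertices locally, and globally rigid if they determine it uniquely up to congruence. Ito, Tanigawa and Yoshida (\textit{ICALP, 2012}) gave a constant-query tester for rigidity of bounded-degree graphs in the plane, using a counting characterization that fails in higher dimensions. We prove that in \emph{every} dimension, both rigidity and global rigidity can be tested with a constant number of queries, with no assumption on the degrees. We also estimate the number of degrees of freedom within $\varepsilon n$ using constantly many queries, and we determine its limit per vertex along every locally convergent graph sequence. The last result turns a semicontinuity theorem of Peled (2026) into an equality.

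Our proof uses no combinatorial description of rigid graphs. It extends the determinant argument of L\"uck (\textit{GAFA, 1994}) to matrices of polynomials, and uses random anchors to localize the stress criterion of Gortler, Healy and Thurston.
\end{abstract}

\tableofcontents

\section{Introduction}

Rigidity theory asks when some of the distances among $n$ points determine the others. The question arises for mechanical structures, for molecules, and for sensor networks that must recover their positions from measured distances~\cite{AEG06}. For points in generic position the answer depends only on the graph of known distances. In this paper we ask how much of that graph an algorithm has to see in order to find the answer approximately.

We start with the definitions. Graphs are simple, and finite unless stated otherwise.

\begin{definition}
Let $G=(V,E)$ be a graph and let $d\geq 1$. A \emph{configuration} is a map $p:V\to\bR^d$. It is \emph{generic} if its $d|V|$ coordinates are algebraically independent over $\bQ$. Configurations $p$ and $q$ are \emph{equivalent} in $G$ if $\|p_u-p_v\|=\|q_u-q_v\|$ for all $uv\in E$. They are \emph{congruent} if this holds for all $u,v\in V$.
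\end{definition}

\begin{definition}
Let $p$ be generic. The graph $G$ is \emph{$d$-rigid} if every configuration that is equivalent to $p$ and sufficiently close to $p$ is congruent to $p$. It is \emph{globally $d$-rigid} if every configuration equivalent to $p$ is congruent to $p$.
\end{definition}

Neither property depends on the choice of the generic $p$~\cite{AR78,Con05,GHT10}. For example, a graph on at least three vertices is $1$-rigid exactly when it is connected, and globally $1$-rigid exactly when it is $2$-connected. Both properties survive the addition of edges, so distances to them are measured as follows.

\begin{definition}
We write $\dof_d(G)$ for the least number of edges whose addition makes $G$ $d$-rigid, and $\aug_d(G)$ for the least number whose addition makes $G$ globally $d$-rigid.
\end{definition}

The first quantity is the number of internal \emph{degrees of freedom} of $G$. In the example, $\dof_1(G)+1$ is the number of connected components.

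\subsection{Testing Rigidity}

Our algorithms access the input through its adjacency lists.

\begin{definition}
An algorithm is given $n$ and oracle access to a graph $G$ on the vertex set $[n]$. A \emph{query} $(v,i)$ returns the $i$-th neighbor of $v$, or $\perp$ if $\deg(v)<i$. A \emph{$(\delta,\varepsilon)$-tester} for a property must behave as follows.
\begin{enumerate}[label=(\arabic*)]
\item If adding at most $\delta n$ edges can give $G$ the property, it accepts with probability at least $2/3$.
\item If more than $\varepsilon n$ edges must be added, it rejects with probability at least $2/3$.
\end{enumerate}
No degree bound is imposed on $G$ or on the augmented graph.
\end{definition}

Dimension one is well understood. Connectivity properties were among the first to be tested in the bounded-degree model of Goldreich and Ron~\cite{GR02}, and the number of components can be estimated within $\varepsilon n$ with constantly many queries~\cite{CRT05,BKM14}. These algorithms search for small subgraphs that are poorly attached to the rest of the graph.

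Such a search is not enough in the plane, where testing rigidity with one-sided error takes $\Omega(n)$ queries~\cite{ITY12}. Nevertheless, Ito, Tanigawa and Yoshida~\cite{ITY12} obtained a two-sided constant-query tester for $2$-rigidity of bounded-degree graphs. They start from Laman's characterization by edge counts~\cite{Lam70} and reduce the problem to maximum matching. Their method also covers special structures in space that are governed by counts, such as body-bar frameworks. It does not apply to general graphs when $d\geq 3$, since the counts are then insufficient for rigidity. To our knowledge, no sublinear tester was known for rigidity in any dimension $d\geq 3$, or for global rigidity in any dimension $d\geq 2$.

Our main result settles the testability of both properties in all dimensions.

\begin{theorem}\label{thm:main}
For every $d\geq 1$ and $\varepsilon\in(0,1)$ there is $\delta>0$ such that $d$-rigidity and global $d$-rigidity both have $(\delta,\varepsilon)$-testers whose number of queries depends only on $d$ and $\varepsilon$.
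\end{theorem}

\subsection{Discussion: Testing vs.\ Computing}

In this subsection we state two further results and compare them with what is known about computing rigidity.

\subsubsection{Constant Time vs.\ Polynomial Time}

The tester for rigidity comes from an approximation algorithm.

\begin{theorem}\label{thm:dof}
For every $d\geq 1$ and $\varepsilon\in(0,1)$, one can estimate $\dof_d(G)$ within $\pm\varepsilon n$, with probability at least $9/10$, using
\[
\exp\exp\big(O_d(\varepsilon^{-1}\log(2/\varepsilon))\big)
\]
queries. Such an estimate can also be computed deterministically in time $O_{d,\varepsilon}(n)$.
\end{theorem}

Computing $\dof_d(G)$ exactly amounts to finding the rank of a matrix of linear forms, which can be done in randomized polynomial time. For $d=3$, a combinatorial characterization and a deterministic polynomial-time algorithm were announced very recently~\cite{Graver26,Det26}. We know of neither for $d\geq 4$. The general deterministic approximation scheme for such ranks~\cite{BJP18} has a running time whose exponent grows with $1/\varepsilon$. For global rigidity, a combinatorial characterization is known in the plane~\cite{JJ05}, and finding one for $d\geq 3$ is a central open problem (see~\cite{Gar23}). Theorems~\ref{thm:main} and~\ref{thm:dof} show that the approximate problems can be solved without such characterizations.

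\subsubsection{Finite Graphs vs.\ Local Limits}

A sequence of finite graphs $G_n$ \emph{converges locally} to a random rooted, connected, locally finite graph $(G,o)$ if for every $r$, the $r$-ball around a uniformly random vertex of $G_n$ converges in distribution to the $r$-ball around $o$~\cite{BS01}.

Peled~\cite{Pel26} recently used local limits to study the rigidity of sparse random graphs. Place the vertices of $G$ at independent uniform points $p_v\in[0,1]^d$. Let $P$ be the orthogonal projection of $\ell^2(V(G);\bR^d)$ onto the subspace
\begin{equation}\label{eq:l2}
\big\{m \;:\; \langle p_u-p_v,\,m_u-m_v\rangle=0\text{ for every edge }uv\big\}.
\end{equation}
The trace of the $d\times d$ block $P_{oo}$ is called the \emph{local flexibility} of the root. Peled proved that it is upper semicontinuous, which bounds the degrees of freedom of $G_n$ from above. For regular trees and a class of Galton--Watson trees he computed it and matched it with a counting bound. We show that equality always holds.

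\begin{theorem}\label{thm:limit}
If $|V(G_n)|\to\infty$ and $G_n$ converges locally to $(G,o)$, then
\[
\lim_{n\to\infty}\frac{\dof_d(G_n)}{|V(G_n)|}=\bE\,[\tr P_{oo}].
\]
\end{theorem}

The limit need not be a tree, and no moment condition on the degrees is required.

\subsubsection{Techniques}

Local statistics determine the distribution of the singular values of a sparse matrix approximately. The difficulty with rank is that very small singular values look like zeros. For integer matrices, L\"uck~\cite{Luc94} ruled out an abundance of small singular values by noting that the product of the nonzero ones is at least $1$. Elek~\cite{Ele10} used this approach to estimate Betti numbers in constant time. In Section~\ref{sec:lemma} we extend the argument to matrices of integer polynomials in arbitrarily many variables, with a Mahler-type inequality~\cite{Mah62} in place of integrality. This handles rigidity (Section~\ref{sec:dof}).

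Global rigidity needs another idea. It is also decided by the nullity of a sparse linear system~\cite{GHT10}, but the coefficients of that system are equilibrium stresses, which depend on the entire graph. In Section~\ref{sec:global} we replace them by stresses that are in equilibrium only on a ball of constant radius. We show that if the graph is nearly rigid and a few random vertices are anchored, then at most vertices these local stresses agree with global ones. Pinning random coordinates to remove long-range dependence is a familiar device, used for instance in~\cite{CEG20} to study the rank of random matrices.

\subsection{Open Problems}

Our query bounds are doubly exponential in $\mathrm{poly}(1/\varepsilon)$ for rigidity and triply exponential for global rigidity. For bounded-degree graphs in the plane, the rigidity tester of~\cite{ITY12} is only singly exponential.

\begin{question}
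What is the optimal dependence on $\varepsilon$ in Theorem~\ref{thm:main}?
\end{question}

For global rigidity our $\delta$ is much smaller than $\varepsilon$, so we do not obtain an analogue of Theorem~\ref{thm:dof}.

\begin{question}
Can $\aug_d(G)$ be estimated within $\pm\varepsilon n$ using $o(n)$ queries, for all $d$ and $\varepsilon$?
\end{question}

\section{Preliminaries}

Throughout, $G=(V,E)$ has $n$ vertices, $p:V\to\bR^d$ is generic, and $E(v)$ is the set of edges at $v$.

\subsection{Motions and Stresses}

A \emph{motion} is a map $m:V\to\bR^d$. The \emph{rigidity matrix} $R$ sends it to the vector in $\bR^E$ given by
\[
(Rm)_{uv}=\langle p_u-p_v,\,m_u-m_v\rangle .
\]
We will often hold a set of vertices fixed, and we call these vertices \emph{anchors}.

\begin{definition}
For $A\subseteq V$, let $\Mot(A)$ be the space of motions that vanish on $A$. Put $Z(A)=\Mot(A)\cap\ker R$ and $z(A)=\dim Z(A)$.
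\end{definition}

Clearly
\begin{equation}\label{eq:anchor}
z(A)\leq z(\emptyset)\leq z(A)+d|A|.
\end{equation}

\begin{definition}
A vector $\omega\in\bR^E$ is \emph{in equilibrium} at $v$ if $\sum_{uv\in E(v)}\omega_{uv}(p_v-p_u)=0$. Let $W(A)$ be the space of vectors that are in equilibrium at every $v\notin A$. The elements of $W(\emptyset)$ are the \emph{stresses} of $G$.
\end{definition}

Since $\langle\omega,Rm\rangle=\sum_v\big\langle m_v,\sum_{uv\in E(v)}\omega_{uv}(p_v-p_u)\big\rangle$, we have
\begin{equation}\label{eq:duality}
W(A)=\big(R\,\Mot(A)\big)^{\perp}.
\end{equation}

\begin{definition}
For $\omega\in\bR^E$, the symmetric matrix $\Omega_\omega$ acts on functions $\varphi:V\to\bR$ by
\[
(\Omega_\omega\varphi)(v)=\sum_{uv\in E(v)}\omega_{uv}\big(\varphi(v)-\varphi(u)\big).
\]
The \emph{shared stress kernel} of $G$ is the intersection of $\ker\Omega_\omega$ over all stresses $\omega$.
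\end{definition}

The shared stress kernel always contains the \emph{affine} functions $v\mapsto\langle a,p_v\rangle+b$.

\subsection{Algebraic Characterizations}

We use three known theorems. A motion is \emph{trivial} if $m_v=Cp_v+t$ for a skew-symmetric matrix $C$ and a vector $t$. Trivial motions lie in $\ker R$, and for $n\geq d+1$ they form a space of dimension $\binom{d+1}{2}$.

\begin{theorem}[\cite{AR78}]\label{thm:AR}
A graph on $n\geq d+1$ vertices is $d$-rigid if and only if every motion in $\ker R$ is trivial.
\end{theorem}

A new edge lowers $z(\emptyset)$ by at most one. Since complete graphs are rigid, some new edge does lower it unless $G$ is already rigid. Hence, for $n\geq d+1$,
\begin{equation}\label{eq:dof}
\dof_d(G)=z(\emptyset)-\binom{d+1}{2}.
\end{equation}

\begin{theorem}[\cite{GHT10}; see also {\cite[Section 2]{Gar23}}]\label{thm:GHT}
A graph on $n\geq d+2$ vertices is globally $d$-rigid if and only if its shared stress kernel consists only of affine functions.
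\end{theorem}

The last theorem combines two results. Connelly, Gortler and Theran proved that a globally rigid graph has a generic configuration that is universally rigid. Gortler and Thurston had shown that such a configuration carries a stress of the following kind.

\begin{theorem}[\cite{CGT20,GT14}]\label{thm:PSD}
If a graph on $n\geq d+2$ vertices is globally $d$-rigid, then for some generic configuration it has a stress $\omega$ such that $\Omega_\omega$ is positive semidefinite of rank $n-d-1$.
\end{theorem}

We also record an elementary fact.

\begin{proposition}\label{prop:pin}
Let $\cN$ be a linear space of functions from $V$ to $\bR^k$. There is $U\subseteq V$ with $|U|\leq\dim\cN$ such that no nonzero element of $\cN$ vanishes on $U$.
\end{proposition}

\begin{proof}
Start with $U=\emptyset$. While some nonzero $f\in\cN$ vanishes on $U$, add to $U$ a vertex where $f$ is nonzero. Each step lowers the dimension of the subspace of $\cN$ that vanishes on $U$.
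\end{proof}

\subsection{Heavy and Light Vertices}\label{subsec:heavy}

Fix an accuracy parameter $\eta\in(0,1/2]$ and put
\[
\Delta=(d+1)\left\lceil\frac{2}{\eta}\ln\frac{2(d+1)}{\eta}\right\rceil .
\]
A vertex is \emph{heavy} if its degree exceeds $\Delta$, and \emph{light} otherwise. We write $H$ and $L$ for the sets of heavy and light vertices. There may be many heavy vertices, but a few anchors suffice to hold them all in place.

\begin{proposition}\label{prop:heavy}
There is $S_0\subseteq V$ with $|S_0|\leq\eta n$ such that every vertex of $H\setminus S_0$ has at least $d+1$ neighbors in $S_0$. Consequently,
\begin{equation}\label{eq:heavy}
z(H)\leq z(\emptyset)\leq z(H)+d\eta n .
\end{equation}
\end{proposition}

\begin{proof}
Select each vertex independently with probability $\eta/2$. For a heavy vertex $v$, split $\Delta$ of its neighbors into $d+1$ equal groups. A given group contains no selected vertex with probability at most $\exp\big(-\frac{\eta}{2}\cdot\frac{\Delta}{d+1}\big)\leq\frac{\eta}{2(d+1)}$. So $v$ has fewer than $d+1$ selected neighbors with probability at most $\eta/2$. Let $S_0$ consist of the selected vertices and all such $v$. Then $\bE|S_0|\leq\eta n$, which proves the first claim.

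Let $m\in Z(S_0)$ and $v\in H\setminus S_0$. Then $m_v$ is orthogonal to $p_v-p_u$ for $d+1$ neighbors $u$. These vectors span $\bR^d$, so $m_v=0$. Thus $Z(S_0)\subseteq Z(H)$, and \eqref{eq:heavy} follows from \eqref{eq:anchor}.
\end{proof}

Our algorithms therefore treat heavy vertices as anchors and never explore beyond them.

\begin{definition}
For $v\in L$, let $B_r(v)$ be the set of vertices within distance $r$ of $v$ in the induced subgraph $G[L]$. The \emph{$r$-view} of $v$ consists of the adjacency lists of the vertices of $B_r(v)$, with each listed neighbor marked as heavy or light.
\end{definition}

We have $|B_r(v)|\leq(\Delta+1)^r$. One query decides whether a vertex is heavy, so the $r$-view can be found with at most $2(\Delta+1)^{r+1}$ queries.

\section{Main Lemma on Generic Rank}\label{sec:lemma}

Let $x=(x_1,\dots,x_t)$ be indeterminates. The \emph{generic nullity} of a matrix $M(x)$ over $\bZ[x]$ is the dimension of its right kernel over the field $\bQ(x)$. It equals the nullity at every real point with algebraically independent coordinates. In this section we approximate it by the trace of a polynomial in $M^{\top}M$, with an error that does not depend on $t$. We write $\xi$ for a uniformly random point of $[0,1]^t$, and $\|\cdot\|$ for the operator norm.

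\begin{lemma}\label{lem:main}
Let $M(x)$ be a matrix over $\bZ[x]$ with $N$ columns and generic nullity $\nu$. Suppose that its entries have total degree at most $D$, and that $\|M(x)\|^2\leq\Lambda$ on $[0,1]^t$, where $\Lambda\geq 1$. Then for every integer $T\geq 2$,
\[
0\;\leq\;\bE\,\tr\Big[\big(I-\Lambda^{-1}M(\xi)^{\top}M(\xi)\big)^{T}\Big]-\nu\;\leq\;N\cdot\frac{\ln\Lambda+4D}{\ln T}.
\]
\end{lemma}

\begin{proof}
The proof has three steps. The first adapts to the cube the classical proof that a nonzero integer polynomial has Mahler measure at least $1$. The other two follow L\"uck's argument.

\paragraph{Step 1: integer polynomials are not too small.} We claim that every nonzero $f\in\bZ[x]$ satisfies
\begin{equation}\label{eq:mahler}
\bE\ln|f(\xi)|\geq-2\deg f .
\end{equation}
For every complex number $\alpha$,
\[
\int_0^1\ln|y-\alpha|\,dy\;\geq\;\int_0^1\ln|y-\mathrm{Re}\,\alpha|\,dy\;\geq\;\int_{-1/2}^{1/2}\ln|y|\,dy=-1-\ln 2>-2 .
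\]
We use induction on $t$. If $t=0$, then $f$ is a nonzero integer and the claim holds. Otherwise let $j$ be the degree of $f$ in $x_t$, and let $g\in\bZ[x_1,\dots,x_{t-1}]$ be the coefficient of $x_t^j$. Then $g\neq 0$ and $\deg g\leq\deg f-j$. Fix values of the first $t-1$ variables at which $g$ does not vanish. As a polynomial in $x_t$, we can write $f=g\cdot\prod_{i=1}^j(x_t-\alpha_i)$. Integrating first over $x_t$ gives
\[
\bE\ln|f|\geq\bE\ln|g|-2j\geq-2\deg f .
\]
Fubini's theorem applies because $\ln|f|$ is bounded above on the cube.

\paragraph{Step 2: the product of the nonzero eigenvalues.} Let $\rho=N-\nu$. The case $\rho=0$ is trivial, so assume $\rho\geq 1$ and fix a $\rho\times\rho$ minor $f$ of $M(x)$ that is a nonzero polynomial. Its degree is at most $\rho D$. Almost surely $M(\xi)^{\top}M(\xi)$ has exactly $\rho$ nonzero eigenvalues $\lambda_1,\dots,\lambda_\rho\in(0,\Lambda]$. Their product is the sum of the principal $\rho\times\rho$ minors of this matrix. By the Cauchy--Binet formula, that is the sum of the squares of all $\rho\times\rho$ minors of $M(\xi)$. Hence $\prod_i\lambda_i\geq f(\xi)^2$, and \eqref{eq:mahler} yields
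\begin{equation}\label{eq:logdet}
\bE\sum_{i=1}^{\rho}\ln\frac{\Lambda}{\lambda_i}\leq\rho\,(\ln\Lambda+4D).
\end{equation}

\paragraph{Step 3: comparison with a polynomial.} For $y\in(0,1]$ we have
\[
\ln\frac1y=\sum_{j\geq 1}\frac{(1-y)^j}{j}\;\geq\;(1-y)^T\sum_{j=1}^{T}\frac1j\;\geq\;(1-y)^T\ln T .
\]
The trace in the statement equals $\nu+\sum_i(1-\lambda_i/\Lambda)^T$. Apply the last inequality with $y=\lambda_i/\Lambda$ and use \eqref{eq:logdet}.
\end{proof}

\begin{remark}
Another way to pass from integer matrices to polynomial ones is to substitute small random integers. The multiplicity Schwartz--Zippel lemma bounds the expected loss of rank, as in~\cite[Section 5]{MZ26}. We use continuous substitutions because Theorem~\ref{thm:limit} requires them.
\end{remark}

We now put the lemma into the form in which our algorithms use it.

\begin{definition}\label{def:local}
A \emph{local matrix} with parameters $(k,r,D,\Lambda)$, where $k,D,\Lambda\geq 1$, is a rule that assigns to each graph a matrix $M(x)$ over $\bZ[x]$ with the following properties.
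\begin{enumerate}[label=(\arabic*)]
\item Every light vertex has $k$ columns, and there are no other columns.
\item Every row is owned by one light vertex. The rows owned by $v$ are computable from the $r$-view of $v$, and they vanish outside the columns of $B_1(v)$.
\item The entries have degree at most $D$, and $\|M(x)\|^2\leq\Lambda$ on the unit cube.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:estimate}
Consider a local matrix with parameters $(k,r,D,\Lambda)$, and put
\[
T=\big\lceil\exp\big(2k(\ln\Lambda+4D)/\eta\big)\big\rceil .
\]
Its generic nullity can be estimated within $\pm\eta n$, with probability at least $9/10$, using $O(k^2/\eta^2)\cdot(\Delta+1)^{2T+r+1}$ queries. It can also be estimated within $\pm\eta n$ deterministically, by summing over all light vertices a computable function of their $(2T+r)$-views.
\end{corollary}

\begin{proof}
For $v\in L$, let $\theta(v)$ be the expected sum of the $k$ diagonal entries of $(I-\Lambda^{-1}M(\xi)^{\top}M(\xi))^T$ that belong to $v$. For $v\in H$ let $\theta(v)=0$. Then $\theta(v)\in[0,k]$. By Lemma~\ref{lem:main}, the sum $\sum_v\theta(v)$ is within $\eta n/2$ of the generic nullity.

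An entry of $M^{\top}M$ that joins a column of $u$ to a column of $w$ involves only rows owned by vertices of $B_1(u)\cap B_1(w)$. So the diagonal entries of the $T$-th power at $v$ involve only rows owned by vertices of $B_{2T}(v)$. They are polynomials that can be computed from the $(2T+r)$-view of $v$, and integrating them gives $\theta(v)$ exactly. This proves the deterministic claim. By Hoeffding's inequality, the average of $\theta$ over $O(k^2/\eta^2)$ random vertices is within $\eta/2$ of its mean with probability at least $9/10$.
\end{proof}

To verify condition (3), we will use the standard fact that $\|M\|^2$ is at most the largest $\ell^1$-norm of a row times the largest $\ell^1$-norm of a column.

\section{Estimating the Degrees of Freedom}\label{sec:dof}

Our first local matrix is the rigidity matrix with the heavy vertices anchored.

\begin{lemma}\label{lem:zlocal}
The number $z(H)$ is the generic nullity of a local matrix with parameters $(d,0,1,2d\Delta)$.
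\end{lemma}

\begin{proof}
Replace the coordinates of $p$ in $R$ by indeterminates. Delete the columns of the heavy vertices, and the rows of the edges with two heavy endpoints. The generic nullity of the result is $z(H)$. Let each row be owned by the smallest light endpoint of its edge. The entries have degree at most $1$ and absolute value at most $1$ on the cube. Each row has at most $2d$ nonzero entries, and each column has at most $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dof}]
Let $\eta=\varepsilon/(d+2)$. If $n<(d+2)^2/\eta$, read the whole graph and compute $\dof_d(G)$ exactly. Otherwise $\binom{d+1}{2}\leq\eta n$, so \eqref{eq:dof} and \eqref{eq:heavy} give
\[
|\dof_d(G)-z(H)|\leq(d+1)\eta n .
\]
Estimate $z(H)$ within $\pm\eta n$ by Lemma~\ref{lem:zlocal} and Corollary~\ref{cor:estimate}. Both $\Delta$ and $\ln T$ are $O_d(\varepsilon^{-1}\log(2/\varepsilon))$, which gives the query bound. The deterministic version performs a computation of constant size at each vertex.
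\end{proof}

\section{The Tester for Global Rigidity}\label{sec:global}

We now turn to the harder half of Theorem~\ref{thm:main}. In Section~\ref{subsec:kernel} we define a local substitute for the shared stress kernel. In Section~\ref{subsec:anchors} we relate local stresses to global ones. Section~\ref{subsec:analysis} proves completeness and soundness, and Section~\ref{subsec:conclusion} assembles the tester. Throughout we use the radius
\[
r=\left\lceil\frac{2}{\eta}\ln\frac{2^{\Delta}(\Delta+1)}{\eta}\right\rceil .
\]

\subsection{The Local Stress Kernel}\label{subsec:kernel}

The value $(\Omega_\omega\varphi)(v)$ depends on $\omega$ only through its restriction to $E(v)$. We impose the equation at $v$ for every restriction that can be brought into equilibrium on the ball around $v$.

\begin{definition}\label{def:kernel}
For $v\in L$, let $W_v\subseteq\bR^{E(v)}$ be the space of restrictions to $E(v)$ of the vectors in $W(V\setminus B_r(v))$. The \emph{local stress kernel} $K$ is the space of functions $\varphi:V\to\bR$ that vanish on $H$ and satisfy
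\begin{equation}\label{eq:local}
\sum_{uv\in E(v)}\omega_{uv}\big(\varphi(v)-\varphi(u)\big)=0\qquad\text{for all }v\in L\text{ and }\omega\in W_v .
\end{equation}
We write $\kappa=\dim K$.
\end{definition}

\begin{lemma}\label{lem:klocal}
Let $s=d(\Delta+1)^r$. Then $\kappa$ is the generic nullity of a local matrix with parameters $\big(1,r,s,4\Delta^3(s!)^2\big)$. In particular, $\kappa$ does not depend on the generic configuration $p$.
\end{lemma}

\begin{proof}
Replace the coordinates of $p$ by indeterminates $x$, and fix $v\in L$. The equilibrium equations at the vertices of $B_r(v)$ form a matrix $C(x)$ with at most $s$ rows, whose columns are the edges that meet $B_r(v)$. Each entry is zero or a difference of two indeterminates, and $C(x)$ is determined by the $r$-view of $v$.

By Cramer's rule, the kernel of $C(x)$ over $\bQ(x)$ has a basis whose entries are zero or signed minors of $C(x)$. These are integer polynomials of degree at most $s$, bounded by $s!$ in absolute value on the cube. Restrict the basis vectors to $E(v)$ and keep a maximal linearly independent subset. At most $\Delta$ vectors remain. The substitution $x\mapsto p$ embeds $\bQ(x)$ in $\bR$, so it turns them into a basis of $W_v$.

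For each of these vectors, let $v$ own the corresponding equation \eqref{eq:local}, with the unknowns at heavy vertices set to zero. The resulting matrix has generic nullity $\kappa$. On the cube, each row has $\ell^1$-norm at most $2\Delta\,s!$. The column of a vertex $u$ has at most $\Delta$ entries bounded by $\Delta\,s!$ in the rows owned by $u$, and at most $\Delta^2$ entries bounded by $s!$ in the rows owned by its neighbors. So its $\ell^1$-norm is at most $2\Delta^2 s!$.
\end{proof}

\subsection{Random Anchors}\label{subsec:anchors}

A vector of $W_v$ need not be the restriction of a stress of $G$. The next lemma shows that when $z(H)$ is small, a few more anchors repair this at almost all vertices.

\begin{lemma}\label{lem:anchors}
There are sets $A\supseteq H$ and $X\subseteq L$ with
\[
|A\setminus H|+(\Delta+1)|X|\leq z(H)+2\eta n
\]
such that for every $v\in L\setminus X$, each vector of $W_v$ is the restriction to $E(v)$ of a vector of $W(A)$.
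\end{lemma}

\begin{proof}
Proposition~\ref{prop:pin}, applied to $Z(H)$, gives a set $A_0\supseteq H$ with $|A_0\setminus H|\leq z(H)$ and $Z(A_0)=\{0\}$. Let $S$ contain each light vertex independently with probability $\eta$, and put $A=A_0\cup S$. For $v\in L$ define
\[
\cN_v=\{m\in\Mot(A_0)\;:\;Rm\text{ is supported on }E(v)\}.
\]
Since $R$ is injective on $\Mot(A_0)$, we have $\dim\cN_v\leq|E(v)|\leq\Delta$. Call a motion in $\cN_v$ \emph{long} if it is nonzero somewhere outside $B_r(v)$. Let $X$ be the set of $v\in L$ for which some long motion in $\cN_v$ vanishes on $S$.

\paragraph{Step 1: a long motion meets every sphere.} Fix $v\in L$ and $1\leq j\leq r$, and let $\Sigma_j=B_j(v)\setminus B_{j-1}(v)$. Suppose that $m\in\cN_v$ vanishes on $\Sigma_j$. We show that $m$ is not long.

Let $m'$ be zero on $B_{j-1}(v)$ and equal to $m$ elsewhere. Then $m'$ vanishes on $B_j(v)\cup A_0$. An edge $e$ with an endpoint in $B_{j-1}(v)$ has both endpoints in $B_j(v)\cup H$, so $(Rm')_e=0$. Any other edge $e$ lies outside $E(v)$, and $m'=m$ at both of its endpoints, so $(Rm')_e=(Rm)_e=0$. Hence $m'\in Z(A_0)=\{0\}$, which means that $m$ is supported on $B_{j-1}(v)$.

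\paragraph{Step 2: random anchors eliminate long motions.} Fix $v\in L$. For $0\leq j\leq r$, let $\cN^{(j)}$ be the subspace of $\cN_v$ that vanishes on $S\cap B_j(v)$, and put
\[
\Phi_j=\begin{cases}2^{\dim\cN^{(j)}}&\text{if }\cN^{(j)}\text{ contains a long motion},\\ 0&\text{otherwise}.\end{cases}
\]
Then $2^{\Delta}\geq\Phi_0\geq\Phi_1\geq\dots\geq\Phi_r$.

Let $j\geq 1$, condition on $S\cap B_{j-1}(v)$, and suppose $\Phi_{j-1}>0$. Choose a long motion $m\in\cN^{(j-1)}$. By Step 1 there is $u\in\Sigma_j$ with $m_u\neq 0$. With conditional probability $\eta$ we have $u\in S$. In that case $m\notin\cN^{(j)}$, so $\Phi_j\leq\Phi_{j-1}/2$. It follows that $\bE\Phi_j\leq(1-\eta/2)\,\bE\Phi_{j-1}$. If $v\in X$, then $\Phi_r\geq 1$. Therefore
\[
\bP[v\in X]\leq 2^{\Delta}e^{-\eta r/2}\leq\frac{\eta}{\Delta+1}.
\]
So $|S|+(\Delta+1)|X|$ has expectation at most $2\eta n$. We fix an outcome in which it is at most $2\eta n$. This gives the size bound.

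\paragraph{Step 3: duality.} Let $v\in L\setminus X$, and identify $\bR^{E(v)}$ with the vectors of $\bR^E$ supported on $E(v)$. Let $W'$ be the space of restrictions to $E(v)$ of the vectors in $W(A)$. To prove $W_v\subseteq W'$, it suffices to show that every $y\in\bR^{E(v)}$ orthogonal to $W'$ is orthogonal to $W_v$.

Such a $y$ is orthogonal to $W(A)$, so by \eqref{eq:duality} we have $y=Rm$ for some $m\in\Mot(A)$. This motion lies in $\cN_v$ and vanishes on $S$. Since $v\notin X$, it is not long, that is, $m\in\Mot(V\setminus B_r(v))$. By \eqref{eq:duality} again, $y$ is orthogonal to $W(V\setminus B_r(v))$, and hence to $W_v$.
\end{proof}

\subsection{Analysis of the Tester}\label{subsec:analysis}

The tester will estimate $z(H)+\kappa$. We show that this sum is small exactly when $G$ is close to being globally rigid. In both lemmas we assume $n\geq d+2$.

\begin{lemma}[Completeness]\label{lem:completeness}
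We have
\[
z(H)+\kappa\leq\binom{d+2}{2}+3(\Delta+1)^r\,\aug_d(G).
\]
\end{lemma}

\begin{proof}
Let $F$ be a set of $\aug_d(G)$ new edges such that $G+F$ is globally $d$-rigid. Then $G+F$ is $d$-rigid, so \eqref{eq:anchor} and \eqref{eq:dof} give
\begin{equation}\label{eq:zbound}
z(H)\leq z(\emptyset)\leq\binom{d+1}{2}+|F|.
\end{equation}

By Lemma~\ref{lem:klocal}, we may compute $\kappa$ at any generic configuration. We use the one given by Theorem~\ref{thm:PSD} for $G+F$. Let $\omega$ be the stress from that theorem and put $\Omega=\Omega_\omega$. Let $J$ be the set of $v\in L$ such that $B_r(v)$ contains an endpoint of an edge of $F$. Then $|J|\leq 2|F|(\Delta+1)^r$.

If $v\in L\setminus J$, then no edge of $F$ meets $B_r(v)$. So the restriction of $\omega$ to $E$ is in equilibrium on $B_r(v)$, and its restriction to $E(v)$ lies in $W_v$. Hence $(\Omega\varphi)(v)=0$ for every $\varphi\in K$. If in addition $\varphi$ vanishes on $J$, then
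\[
\varphi^{\top}\Omega\varphi=\sum_{v\in L\setminus J}\varphi(v)\,(\Omega\varphi)(v)=0 .
\]
Since $\Omega$ is positive semidefinite, such a $\varphi$ lies in $\ker\Omega$, which has dimension $d+1$. Therefore $\kappa\leq d+1+|J|$. Adding \eqref{eq:zbound} proves the lemma.
\end{proof}

\begin{lemma}[Soundness]\label{lem:soundness}
We have
\[
\aug_d(G)\leq(d+1)\big(z(H)+\kappa+3\eta n+d+2\big).
\]
\end{lemma}

\begin{proof}
We find a set $Y$ such that adding a clique on $Y$ makes $G$ globally rigid, and then we simulate the clique with few edges.

\paragraph{Step 1: choosing the anchors.} Take $A$ and $X$ from Lemma~\ref{lem:anchors}, and $S_0$ from Proposition~\ref{prop:heavy}. By Proposition~\ref{prop:pin}, there is a set $U$ with $|U|\leq\kappa$ on which no nonzero element of $K$ vanishes. Let $Y_0$ be the union of $A\setminus H$, the set $X$ together with all its neighbors, the sets $U$ and $S_0$, and any $d+2$ vertices. Then
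\begin{equation}\label{eq:Y0}
|Y_0|\leq z(H)+\kappa+3\eta n+d+2 .
\end{equation}
Put $Y=Y_0\cup H$, and note that $A\subseteq Y$. Let $G'$ be obtained from $G$ by adding all missing edges inside $Y$.

\paragraph{Step 2: extending vectors of $W(A)$ to stresses.} We claim that every $\omega\in W(A)$, extended by zero to the new edges, becomes a stress of $G'$ after changing its values only on edges inside $Y$.

Let $R_Y$ be the rigidity matrix of the complete graph on $Y$. By \eqref{eq:duality}, the linear functional $m\mapsto\langle\omega,Rm\rangle$ vanishes on $\Mot(A)$, so it depends only on the restriction $m|_Y$. It also vanishes on trivial motions. By Theorem~\ref{thm:AR}, every element of $\ker R_Y$ is the restriction of a trivial motion. Hence there is a vector $\omega'$ on the edges inside $Y$ such that
\[
\langle\omega,Rm\rangle=\langle\omega',R_Y(m|_Y)\rangle\qquad\text{for all motions }m .
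\]
This says that $\omega-\omega'$ is a stress of $G'$.

\paragraph{Step 3: $G'$ is globally rigid.} Let $\varphi$ lie in the shared stress kernel of $G'$. By Theorem~\ref{thm:GHT}, it suffices to show that $\varphi$ is affine. Every stress of the complete graph on $Y$ extends by zero to a stress of $G'$. That complete graph is globally rigid, so $\varphi|_Y$ is affine by Theorem~\ref{thm:GHT}. After subtracting an affine function we may assume that $\varphi$ vanishes on $Y$, and we must show that $\varphi=0$.

Edges inside $Y$ now contribute nothing to $\Omega_\omega\varphi$. So Step 2 gives $\Omega_\omega\varphi=0$ for every $\omega\in W(A)$. By Lemma~\ref{lem:anchors}, this implies \eqref{eq:local} at every $v\in L\setminus X$. At $v\in X$, equation \eqref{eq:local} holds because $\varphi$ vanishes on $v$ and its neighbors. As $\varphi$ also vanishes on $H$, we have $\varphi\in K$. Finally $\varphi$ vanishes on $U$, so $\varphi=0$.

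\paragraph{Step 4: simulating the clique.} We use trilateration, as in~\cite{AEG06}. List $Y_0$ as $y_1,y_2,\dots$, and obtain $G''$ from $G$ by joining $y_i$ and $y_j$ whenever $0<|i-j|\leq d+1$. This adds at most $(d+1)|Y_0|$ edges.

Let $q$ be equivalent to $p$ in $G''$. The vertices $y_1,\dots,y_{d+1}$ are pairwise adjacent, so after applying an isometry we may assume that $q=p$ on them. A point of $\bR^d$ is determined by its distances to $d+1$ affinely independent points. By induction along the list, $q=p$ on $Y_0$. Every vertex of $H\setminus Y_0$ has $d+1$ neighbors in $S_0\subseteq Y_0$, so $q=p$ on all of $Y$. Thus $q$ is equivalent to $p$ in $G'$, and by Step 3 it is congruent to $p$. Hence $G''$ is globally $d$-rigid, and \eqref{eq:Y0} gives the lemma.
\end{proof}

\subsection{Conclusion of the Proof}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For rigidity, estimate $\dof_d(G)$ within $\pm\varepsilon n/3$ by Theorem~\ref{thm:dof}, and accept if the estimate is at most $2\varepsilon n/3$. This is a $(\delta,\varepsilon)$-tester for every $\delta\leq\varepsilon/3$.

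For global rigidity, put
\[
\eta=\frac{\varepsilon}{10(d+1)},\qquad\delta=\frac{\eta}{3(\Delta+1)^r},
\]
where $\Delta$ and $r$ are determined by $\eta$ as above. If $n<(d+2)^2/\eta$, read the whole graph and decide exactly. Otherwise both $\binom{d+2}{2}$ and $d+2$ are at most $\eta n$. Estimate each of $z(H)$ and $\kappa$ within $\pm\eta n$, using Lemmas~\ref{lem:zlocal} and~\ref{lem:klocal} and Corollary~\ref{cor:estimate}. Accept if the two estimates sum to at most $4\eta n$. With probability at least $4/5$ both estimates are accurate, and we assume that they are.

If $\aug_d(G)\leq\delta n$, then $z(H)+\kappa\leq 2\eta n$ by Lemma~\ref{lem:completeness}, and the tester accepts. Conversely, if the tester accepts, then $z(H)+\kappa\leq 6\eta n$, and Lemma~\ref{lem:soundness} gives
\[
\aug_d(G)\leq(d+1)(6+3+1)\eta n=\varepsilon n .
\]

For fixed $d$, both $\Delta$ and $r$ are polynomial in $1/\varepsilon$. So the number $s$ in Lemma~\ref{lem:klocal} is exponential in $\mathrm{poly}(1/\varepsilon)$, and the tester makes at most $\exp\exp\exp(\mathrm{poly}(1/\varepsilon))$ queries.
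\end{proof}

\appendix

\section{Local Limits}

We use the \emph{mass transport principle}~\cite{BS01,AL07}. It states that if $(G,o)$ is a local limit of finite graphs, and its vertices carry independent identically distributed marks $p$, then
\[
\bE\sum_{v}f(G,p,o,v)=\bE\sum_{v}f(G,p,v,o)
\]
for every nonnegative measurable function $f$ that is invariant under isomorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Write $N_n=|V(G_n)|$, and write $z_n(\cdot)$ for the function $z(\cdot)$ of $G_n$. Fix an arbitrary integer $\Delta\geq 1$, and define heavy and light vertices with respect to it. Let $H_n$ be the set of heavy vertices of $G_n$. Put $\Lambda=2d\Delta$ and $\pi_\Delta=\bP[\deg(o)>\Delta]$. Let $P^{\Delta}$ be the orthogonal projection onto those elements of the space \eqref{eq:l2} that vanish on all heavy vertices of $G$.

\paragraph{Step 1: convergence with the heavy vertices anchored.} For any locally finite graph with vertices placed in $[0,1]^d$, let $M$ be its rigidity matrix restricted to the columns of the light vertices. As in Lemma~\ref{lem:zlocal}, $M$ is a bounded operator on $\ell^2$ with $\|M\|^2\leq\Lambda$. For a light vertex $v$, let $\theta_T(v)$ be the expected trace of the $d\times d$ diagonal block of $(I-\Lambda^{-1}M^{\top}M)^T$ at $v$, where the expectation is over the random placement. For heavy $v$ let $\theta_T(v)=0$.

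The value $\theta_T(v)$ lies in $[0,d]$ and depends only on a ball of bounded radius around $v$. So for each fixed $T$, local convergence gives
\[
\frac{1}{N_n}\sum_{v\in V(G_n)}\theta_T(v)\longrightarrow\bE\,\theta_T(o).
\]
By Lemma~\ref{lem:main}, the left side differs from $z_n(H_n)/N_n$ by at most $d(\ln\Lambda+4)/\ln T$, uniformly in $n$. By the spectral theorem, the operators $(I-\Lambda^{-1}M^{\top}M)^T$ converge strongly to the projection onto $\ker M$ as $T\to\infty$. So $\bE\,\theta_T(o)\to\bE\tr P^{\Delta}_{oo}$ by dominated convergence. Together these facts give
\begin{equation}\label{eq:anchoredlimit}
\lim_{n\to\infty}\frac{z_n(H_n)}{N_n}=\bE\tr P^{\Delta}_{oo}.
\end{equation}

\paragraph{Step 2: releasing the anchors in the limit graph.} Let $Q=P-P^{\Delta}$, which is an orthogonal projection. Let $\Pi$ be the projection onto the coordinates of the heavy vertices. The range of $P^{\Delta}$ is the intersection of $\ker\Pi$ with the range of $P$, so $\Pi$ is injective on the range of $Q$. Hence the partial isometry $U$ in the polar decomposition of $\Pi Q$ satisfies $U^{\top}U=Q$ and $UU^{\top}\preceq\Pi$.

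Each of these operators is obtained from the marked graph by algebraic operations and strong limits, and none depends on the root. So the mass transport principle applies to the squared Frobenius norms of the blocks of $U$. It gives
\begin{equation}\label{eq:release}
0\leq\bE\tr Q_{oo}=\bE\sum_v\|U_{vo}\|_F^2=\bE\sum_v\|U_{ov}\|_F^2=\bE\tr(UU^{\top})_{oo}\leq d\,\pi_\Delta .
\end{equation}

\paragraph{Step 3: releasing the anchors in the finite graphs.} By \eqref{eq:anchor} we have $0\leq z_n(\emptyset)-z_n(H_n)\leq d|H_n|$, and $|H_n|/N_n\to\pi_\Delta$. By \eqref{eq:anchoredlimit} and \eqref{eq:release}, the number $\bE\tr P_{oo}$ and every limit point of $z_n(\emptyset)/N_n$ therefore lie in the interval
\[
\big[\,\bE\tr P^{\Delta}_{oo},\;\bE\tr P^{\Delta}_{oo}+d\,\pi_\Delta\,\big].
\]
Since $G$ is locally finite, $\pi_\Delta\to 0$ as $\Delta\to\infty$. Hence $z_n(\emptyset)/N_n\to\bE\tr P_{oo}$, and the theorem follows from \eqref{eq:dof}.
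\end{proof}

\end{document}
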